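\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Holomorphic discs and Yau--Zaslow growth]
{Holomorphic discs on K3 surfaces, wall-crossing and Yau--Zaslow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the description of K3 metrics proposed by Gaiotto, Moore and Neitzke, the instanton corrections are weighted by counts of holomorphic discs with boundary on a special Lagrangian torus fiber. We determine the exponential growth of these counts. For a very general elliptic K3 surface, a general fiber and any fixed nonzero boundary class, they have the same entropy $2\pi\sqrt{2\beta^2}$ as the Yau--Zaslow numbers. Their growth rate in the area is exactly $2\pi/\sqrt{\mathrm{Vol}}$. Hence each Fourier mode of the one-instanton sum converges absolutely until the section of the fibration collapses, and no further.
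\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The construction of Gaiotto, Moore and Neitzke \cite{GMN} corrects a semi-flat hyperk\"ahler metric by a sum over charges $\gamma$. Each term is a numerical invariant times a factor of size about $\exp(-2\pi|Z_\gamma|/\epsilon)$, where $Z$ is the central charge and $\epsilon$ is the area of a fiber. For the Ooguri--Vafa metric, Chan \cite{Chan} identified the jumps in this construction with the wall-crossing of holomorphic discs studied by Auroux \cite{Auroux}, and he asked what the invariants count in general. For elliptic K3 surfaces, Lin \cite{Lin14,Lin17} constructed open Gromov--Witten invariants which obey the required wall-crossing formula \cite{KS08}, and he showed that they count tropical discs.

In the Ooguri--Vafa space, only the multiples of one thimble contribute. On a K3 surface the discs from the $24$ nodal fibers scatter without end, and the whole construction depends on how large the resulting numbers are. This is the question we address.

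Let $M\to B=\mathbb{P}^1$ be an elliptic K3 surface with a section and a holomorphic two-form $\Omega$. Put $V=\frac14\int_M\Omega\wedge\bar\Omega$. The orthogonal complement $\Lambda\subset H_2(M,\Z)$ of the section and the fiber is even and unimodular of signature $(2,18)$. For a smooth fiber $M_u$, let $\Gamma_u\subset H_2(M,M_u)$ consist of the classes of degree zero over $B$. We have
\[
0\to\Lambda\to\Gamma_u\xrightarrow{\ \partial\ }H_1(M_u,\Z)\to0,
\qquad Z_\gamma(u)=\int_\gamma\Omega .
\]
We fix norms on these lattices. Call $u$ \emph{general} if every function $\im(Z_\gamma\bar Z_{\gamma'})$ that vanishes at $u$ vanishes identically. This excludes countably many real analytic curves. Let $N(\gamma;u)\in\Q$ be Lin's invariant. It counts discs of class $\gamma$ and area $|Z_\gamma(u)|$ which are holomorphic after a hyperk\"ahler rotation that makes $M_u$ special Lagrangian.

For $\xi\in\Lambda_\R$ with $\xi^2\ge0$, set
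\[
S(\xi)=2\pi\sqrt{2\xi^2}.
\]
The Yau--Zaslow number \cite{YZ,BL} of rational curves in a primitive class $\beta$ is the coefficient of $q^{\beta^2/2}$ in $q^{-1}\prod(1-q^n)^{-24}$, so its logarithm is asymptotic to $S(\beta)$. Unlike these numbers, the invariants $N(\gamma;u)$ jump when $M$ or $u$ varies. Nevertheless, they have the same entropy.

\begin{thm}\label{main}
Suppose that $M$ has $24$ nodal fibers, and that the plane spanned by $[\re\Omega]$ and $[\im\Omega]$ contains no nonzero rational class. Let $u$ be general.
\begin{enumerate}
\item[(i)] There is a constant $C$ with the following property. If $\partial\gamma\ne0$ and $N(\gamma;u)\ne0$, then there is $\xi\in\Lambda_\R$ such that
\[
\xi^2\ge0,\qquad \|\gamma-\xi\|\le C\|\partial\gamma\|,\qquad \log|N(\gamma;u)|\le S(\xi).
\]
\item[(ii)] Let $p\in H_1(M_u,\Z)$ be nonzero and let $\xi\in\Lambda_\R$ have $\xi^2>0$. Then there are classes $\gamma_n$ with $\partial\gamma_n=p$ and $N(\gamma_n;u)>0$ such that
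\[
\frac{\gamma_n}{n}\to\xi,\qquad \frac1n\log N(\gamma_n;u)\to S(\xi).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{rate}
Under the same hypotheses, for every $p\ne0$,
\[
\lim_{A\to\infty}\frac1A\log\sum_{\partial\gamma=p,\ |Z_\gamma(u)|\le A}|N(\gamma;u)|=\frac{2\pi}{\sqrt V}.
\]
Hence the series
\begin{equation}\label{inst}
\sum_{\partial\gamma=p}|N(\gamma;u)|\,e^{-2\pi|Z_\gamma(u)|/\epsilon}
\end{equation}
converges if $\epsilon^2<V$ and diverges if $\epsilon^2>V$.
\end{cor}

The series (\ref{inst}) controls the $p$-th Fourier mode, along the fiber, of the one-instanton correction. The value $\epsilon^2=V$ is the boundary of the K\"ahler cone at which the section has area zero; see Remark~\ref{cone}.

Let us compare this with earlier work. Kachru, Tripathy and Zimet \cite{KTZ} argued from the Hagedorn behavior of little string theory that these invariants grow at most exponentially, and they expected a threshold for $\epsilon$ at the string scale. Theorem~\ref{main} proves this growth, shows that it is attained at every general fiber, and finds the exact constant for each boundary class. Exponential growth was exhibited in gauge theory examples in \cite{GLMMN}, and exponential bounds for abstract stability data are studied in \cite{KS20}. On the analytic side, Fredrickson and Zimet \cite{FZ} treat models of Ooguri--Vafa type, and Fu, Xiao and Yau \cite{FXY} obtain K3 metrics from a convergent Green operator recursion. We know of no earlier determination of the growth rate of disc counts on a compact Calabi--Yau manifold.

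The proof compares discs with \emph{closed broken lines} through a point, a tropical form of genus one curves. Their count is positive and deformation invariant. Following the strategy of Bryan and Leung \cite{BL}, we compute it for a section plus fibers, here on a Kummer surface. A closed broken line can absorb many copies of a disc, which gives (i). A disc can run many times around a closed broken line, which gives (ii). Both steps need a large supply of walls. We obtain it by moving $M$ close to a Kummer surface through nodal slides \cite{Sym,KS04}, using Ratner's theorem as Entov and Verbitsky \cite{EV} did for symplectic packings. Broken lines come from \cite{Gross,CPS}. We also use the positivity theorem of \cite{GHKK} and the computation for the cubic surface in \cite{GHKS}.

Section~\ref{s2} recalls the wall-crossing description of the invariants and extends it over the period domain. Section~\ref{s3} treats Kummer surfaces. We count closed broken lines in Section~\ref{s4} and produce the walls in Section~\ref{s5}. The theorem is proved in Section~\ref{s6}.

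\section{Disc counts and wall-crossing on elliptic K3 surfaces}\label{s2}

Let $\D$ be a connected component of
\[
\{\Omega=x+iy\in\Lambda_\C:\ \Omega^2=0,\ \Omega\cdot\bar\Omega>0\}.
\]
Its points are the periods of elliptic K3 surfaces with a section and a two-form. Locally over $\D$ these form smooth families. By the Torelli theorem, an isometry of $\Lambda$ preserving $\D$ identifies the corresponding surfaces. The locus $\D'$ of surfaces with $24$ nodal fibers is the complement of a $\C^*$-invariant analytic hypersurface.

Let $B'\subset B$ be the set of regular values. The functions $\im Z_\gamma$ define an integral affine structure on $B'$, of total area $V=y^2/2$. We identify $T_vB$ with $H_1(M_v,\R)$ so that
\[
dZ_\gamma(w)=g(\partial\gamma,w)+i\langle\partial\gamma,w\rangle .
\]
Here $\langle\,,\rangle$ is the intersection form, with the sign for which $g$ is positive definite. We call $\partial\gamma$ the \emph{momentum} of $\gamma$ and write $\dv(\partial\gamma)$ for its divisibility. If $\partial\gamma\neq0$, the locus $Z_\gamma>0$ is a straight line directed by $\partial\gamma$, along which the \emph{area} $Z_\gamma$ increases. A \emph{joint} is a point of $B'$ at which two classes with non-parallel momenta have real central charges. There are countably many joints. A general point $u$ is not a joint for any of the forms $e^{i\theta}\Omega$.

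A line with primitive direction $m$ and function $f=\prod(1+z^\gamma)^{c(\gamma)}$, where each $\partial\gamma$ is parallel to $m$, has the crossing automorphism $z^\mu\mapsto z^\mu f^{\pm\langle m,\partial\mu\rangle}$. Given exponents $c^-(\gamma)$ on rays coming into a point, there are unique exponents $c^+(\gamma)$ on outgoing rays for which the ordered product around the point is trivial \cite{KS04,GPS}. This operation is \emph{scattering}. We use two published results.

\smallskip
\noindent\emph{Positivity} \cite[Proposition C.13]{GHKK}. If all $c^-(\gamma)$ are nonnegative integers, then so are all $c^+(\gamma)-c^-(\gamma)$. This remains true when each incoming factor is given its own formal variable.

\smallskip
\noindent\emph{Correspondence} \cite{Lin14,Lin17}. Let $\Omega\in\D'$. Start at each node with the two rays $1+z^{\pm e}$, where $e$ is the thimble, and scatter at every crossing. For all but countably many phases of $\Omega$ no ray runs into a node; we then call $\Omega$ \emph{generic}. If $Z_\gamma(u)>0$ and $u$ is not a joint, the resulting exponents satisfy
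\begin{equation}\label{Nc}
N(\gamma;u)=\frac1{\dv(\partial\gamma)}\sum_{\gamma=j\gamma',\ j\ge1}\frac{(-1)^{j-1}}{j}\,c(\gamma';u).
\end{equation}
The invariant $N(\gamma;\cdot)$ is constant near a general point. If it is nonzero, then for every Ricci-flat K\"ahler metric there is a stable holomorphic disc of class $\gamma$ in the rotated complex structure.

\smallskip
We need these diagrams for all $\Omega\in\D$, together with their continuity in $\Omega$.

\begin{prop}\label{family}
The exponents defined for generic $\Omega$ extend to nonnegative integers $c^\pm(\gamma;v)$, defined for all $\Omega\in\D$, $v\in B'$ and $\gamma$ with $\partial\gamma\ne0$ and $Z_\gamma(v)>0$, with the following properties.
\begin{enumerate}
\item[(a)] If $c^\pm(\gamma;v)\ne0$, then $\|\gamma\|\le CZ_\gamma(v)$, with $C$ locally uniform in $(\Omega,v)$.
\item[(b)] The numbers $c^-(\gamma;v)$ and $c^+(\gamma;v)$ are the exponents on the line of $\gamma$ just before and just after $v$, and they are related by scattering at $v$.
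\item[(c)] If $v$ is not a joint, then $c^+(\gamma;v)=c^-(\gamma;v)=:c(\gamma;v)$. The exponents $c^\pm(\gamma;\cdot)$ have this same value at all nearby pairs $(\Omega',v')$ with $Z_\gamma>0$.
\end{enumerate}
\end{prop}

A segment on which the exponent of $\gamma$ is positive will be called a \emph{wall} of class $\gamma$. By positivity, a wall continues forwards for as long as it stays in $B'$.

\begin{proof}
\emph{Step 1: bounded complexity.} Let $\Omega$ range over the generic points of a small compact subset of $\D'$. There is $\delta>0$ such that the only walls of area less than $\delta$ are the initial rays, close to their nodes. Trace a wall of area at most $A$ backwards to a tree, listing repeated constituents separately. At most $A/\delta$ vertices merge two or more walls of area at least $\delta$.

At any other vertex, a single wall $\gamma$ crosses an initial ray near a node and absorbs copies of its thimble $e$. This preserves $\langle\partial e,\partial\gamma\rangle$, so the wall then moves away from the invariant line. Before the next vertex of this kind it must either merge, or travel a definite distance and so gain a definite area. At any vertex, the number of copies of $e$ absorbed is bounded in terms of the other constituents, because crossing $1+z^e$ produces a polynomial. Thus the trees have boundedly many edges, with bounded momenta.

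\emph{Step 2: limits over $\D'$.} Take two sequences of generic periods tending to $\Omega\in\D'$. By Step 1, after passing to subsequences, their walls of area at most $A$ converge to finite collections of segments with classes and exponents. We claim that the two limits agree.

Consider a small disc around a point $v$, in a diagram far along either sequence. If $v\in B'$, the ordered product around the disc is trivial. So the exponents leaving the disc are obtained from those entering it by scattering.

If $v$ is a node, cut the disc along the ray of $-e$. The monodromy, composed with the automorphism of $1+z^{-e}$, is the automorphism of $1+z^e$. So we have a trivial ordered product in a nonsingular disc crossed by a full line with function $1+z^e$. The automorphism of this line preserves the grading by $\langle\partial e,\cdot\rangle$, and the sign of this grading separates the outgoing walls on the two sides. Hence the entering exponents again determine the leaving ones, order by order in the area at $v$.

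The claim follows by induction on the area at which a limit segment begins. This defines the diagram for every $\Omega\in\D'$ and proves (b) there. Both steps also apply near a fiber of type $I_2$, with the line $(1+z^e)(1+z^{e'})$, because its two thimbles have the same momentum.

\emph{Step 3: property (a).} If $c(\gamma)\ne0$, then (\ref{Nc}) gives $N(\gamma/j)\ne0$ for some $j$. So $\gamma/j$ is represented by a stable disc of area $Z_\gamma/j$. Near any pair $(\Omega,v)$ with $\Omega\in\D$ and $v\in B'$, choose a continuous family of Ricci-flat metrics. Represent a basis of relative cohomology by uniformly bounded closed two-forms vanishing on the fiber. Integrating them over the disc gives (a) over $\D'$, uniformly near $(\Omega,v)$.

\emph{Step 4: all of $\D$.} Suppose that $v$ is not a joint for $\Omega\in\D$. In a neighborhood of $(\Omega,v)$, the class $\gamma$ is not a sum of two non-parallel classes that have positive central charges and satisfy the bound in (a). So scattering does not change its exponent there. By Step 2, the exponent is locally constant on the part of $\{Z_\gamma>0\}$ lying over $\D'$. This part is connected, since its complement has real codimension two. This defines $c(\gamma;v)$ and proves (c). Properties (a) and (b) pass to the limit.
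\end{proof}

For general $u$ and any $\gamma$ with $\partial\gamma\ne0$, we define $c(\gamma;u)$ by rotating $\Omega$ so that $Z_\gamma(u)>0$. By local constancy, (\ref{Nc}) holds for every $\Omega\in\D'$.

\begin{defn}
A \emph{broken line} is a piecewise straight path in $B'$ which carries on each segment a class $\gamma$, with $\partial\gamma\ne0$ pointing in the direction of travel. At a bend $v$ it crosses a line of primitive direction $m$ transversally. Let $f$ be the product of the factors $(1+z^{\gamma'})^{c^-(\gamma';v)}$ along that line. We choose a term $az^\nu$, $\nu\ne0$, of $f^{|\langle m,\partial\gamma\rangle|}$ and replace $\gamma$ by $\gamma+\nu$. The \emph{weight} of the broken line is the product of the coefficients $a$.
\end{defn}

Along a broken line $\im Z_\gamma$ is constant, though not necessarily zero. The quantity $\re Z_\gamma$ increases, and its total increase is the \emph{area} of the broken line.

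\begin{lem}\label{feed}
Suppose that a broken line starts at $v$, on a wall of class $\gamma_0$, carrying $\gamma_0$, and arrives at $v'$ carrying $\gamma$. Then $c^-(\gamma;v')\ge1$.

Suppose further that we have a finite set of such broken lines, of total weight $W$, and that every absorbed class $\nu$ has area at most $A<Z_{\gamma_0}(v)$. Then $c^-(\gamma;v')\ge W/\dv(\partial\gamma_0)$.
\end{lem}

\begin{proof}
Put $\hat c(\mu)=c(\mu)/\dv(\partial\mu)$. To first order, the factor $(1+z^\mu)^{c(\mu)}$ has Hamiltonian $\hat c(\mu)z^\mu$. At a bend, give every incoming factor its own variable. Consider the monomials which are linear in one factor of class $\mu$ and otherwise involve only factors on the transversal line. None of them is a proper power, so their exponents can be read off by conjugating the Hamiltonian. Together they contribute $a\,\hat c^-(\mu)$ to $\hat c^+(\mu+\nu)$. All other monomials contribute nonnegatively, by positivity. This proves the first assertion.

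Under the area hypothesis, the factor $\mu$ is the only one of area greater than $A$ in such a monomial. So different choices of $\mu$ and of the line give different monomials, and their contributions add. The second assertion follows by induction over the bends, ordered by area.
\end{proof}

\section{The walls of a Kummer surface}\label{s3}

Consider the Kummer surface of a product of elliptic curves, fibered by projection to one factor. It has four fibers of type $I_0^*$. Its affine base is the quotient of $\R^2$ by the point reflections in the points of a lattice $L$, which we call \emph{cone points}. Momenta lie in $H=\Z^2$, and the metric $g$ is constant. Every lattice $L$ and every $g$ of determinant one occur.

The products of a circle in the fiber with a circle in the base span $H\otimes2L\subset\Lambda$. The intersection form is
\[
(p\otimes w)\cdot(p'\otimes w')=\tfrac12\langle p,p'\rangle\det\nolimits_L(w,w').
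\]
The orthogonal complement is negative definite, and is spanned over $\Q$ by the four $D_4$ lattices of fiber components. Orthogonal projection sends $\beta\in\Lambda$ to an element $\bar\beta$ of the dual lattice $H\otimes L$.

Integrating the four constant two-forms of type (fiber)$\wedge$(base) extends this projection to a map $\gamma\mapsto\bar\gamma\in\R^2\otimes\R^2$ on $\Gamma_v$, with
\begin{equation}\label{tensor}
d\bar\gamma=\partial\gamma\otimes dv .
\end{equation}
The central charge of $p\otimes w$ is $g(p,w)+i\langle p,w\rangle$. A class is \emph{local} at a cone point $o$ if it is represented over a small disc around $o$. In that case $\bar\gamma=\partial\gamma\otimes(v-o)$, so the locus $Z_\gamma>0$ is a ray issuing from $o$.

\begin{lem}\label{star}
There is $\delta>0$ such that every wall of area less than $\delta$ lies near a cone point $o$ and has a local class. For each primitive $m$, the local classes on the ray of direction $m$ issue from $o$ with the function
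\begin{equation}\label{cubic}
\prod_{j=1}^8(1+z^{\gamma_j})\Big/(1-z^{\gamma_9})^4,
\qquad \partial\gamma_1=\dots=\partial\gamma_8=m,\quad\partial\gamma_9=2m.
\end{equation}
The differences of $\gamma_1,\dots,\gamma_8$ span $D_4\otimes\Q$ and include a primitive vector of $\Lambda$.
\end{lem}

\begin{proof}
By (a), walls outside small discs around the cone points have area at least some $\delta$, uniformly for nearby periods. For a nearby generic period, the tree of a wall of smaller area therefore stays in one disc, and its class is local. This proves the first assertion.

These small walls are radial and do not cross. So the exponent of a local class near $o$ is well defined, and by (c) it is independent of $(L,g)$. Moving $(L,g)$ along a path in $SL_2(\R)$ from the identity to an element of $SL_2(\Z)$ shows that all primitive directions are equivalent. It is enough to treat one direction on one Kummer surface, to any given order.

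Let $\zeta=e^{2\pi i/3}$ and $P(t)=t(1-t^3)$, and consider the K3 surfaces
\[
Y^2=\prod_{j=0}^2\bigl(X-\zeta^jP(t)-\zeta^{-j}\eta\bigr)=X^3-3\eta PX-P^3-\eta^3 .
\]
For $\eta=0$ this is a Kummer surface. For small $\eta>0$, the fiber at $t=0$ splits into three fibers of type $I_2$, at $P(t)=\zeta^j\eta$. Their six thimbles form a basis of the local classes.

The automorphism $(t,X,Y)\mapsto(\zeta t,\zeta^2X,Y)$ preserves $dt\wedge dX/Y$ and permutes these three fibers. Complex conjugation preserves, up to sign, the vanishing cycle of the one on the real axis. So, for a suitable phase of $\Omega$, all six thimbles have positive central charge along the three segments leading to $t=0$. The three vanishing cycles there encircle the pairs of roots of $X^3-\eta^3$. In a suitable basis they are $(1,0)$, $(0,1)$ and $(-1,-1)$.

Every local class now has real central charge at $t=0$. Hence there is a vector field $E$ on the disc with $\im Z_\gamma=\langle\partial\gamma,E\rangle$ for all local $\gamma$. In affine charts $E$ generates dilations, so its zeros are sources and it expands area. Its flow extends continuously across the three singular points, where $E$ is nonzero and tangent to the invariant line. For small $\eta$ it points outwards on the boundary of the disc.

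Expansion of area excludes closed orbits. By the Poincar\'e--Bendixson theorem, every backward orbit tends to a source. The basins of the sources are open and the disc is connected, so $t=0$ is the only source.

All walls of area less than $\delta$ are tangent to $E$, so they scatter only at $t=0$. None enters through the boundary of the disc. The walls coming into $t=0$ are therefore exactly the six thimbles, two in each of the three directions.

By \cite[Theorem 5.4]{GPS} (see also \cite[Theorem 3.25]{GHK}), this scattering gives the canonical scattering diagram of $\mathbb{P}^2$ blown up at two points on each side of a triangle, that is, of a cubic surface. By \cite[Proposition 2.4 and Theorem 2.5]{GHKS}, its functions have the form (\ref{cubic}). Up to the symmetries used there, the eight classes are those of the eight lines meeting one side of the triangle. Their differences span the rank four lattice $\ker\partial$ over $\Q$ and include a primitive vector of it. This lattice is $D_4$, which has no even overlattice and so is primitive in $\Lambda$. Finally, follow a ray that misses the singular points, let $\eta\to0$, and apply (c).
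\end{proof}

For any $\Omega\in\D$, call $v\in B'$ \emph{free} if $\im Z_\gamma(v)\ne\im Z_{\gamma'}(w)$ whenever $\partial\gamma\ne0$, $\gamma'$ is any class, and $w$ is a joint or a singular point. This excludes countably many lines. A free point lies on no wall, and a broken line starting there runs into no joint and no singular point.

\begin{lem}\label{finite}
On a Kummer surface, only finitely many sequences of bends occur among the broken lines that start at a given free point with a given momentum and have bounded area.

Suppose that the kernel of $y$ on $H\otimes L$ is generated by an element of central charge $A>0$. Then tracing a wall of area less than $A$ backwards always gives a finite tree whose leaves are walls from (\ref{cubic}).
\end{lem}

\begin{proof}
Walls of area at least $\delta$ can be absorbed only boundedly often. Absorbing a smaller wall adds an outward radial vector to the momentum. So, near $o$, a broken line that absorbs only small walls stays on the side of its original straight line opposite to $o$. It therefore keeps a positive distance from $o$, and by (a) it bends finitely often. Each new approach to a cone point costs a definite area. There are finitely many choices for each next bend, so K\"onig's lemma gives the first assertion.

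The same argument applies backwards, since shedding a small wall also pushes the reversed path outwards. It remains to consider a wall $\gamma$ which, traced backwards, runs straight into $o$. Then $\gamma$ is a local class plus some $\lambda\in\Lambda$ with $0\le Z_\lambda<A$. The hypothesis forces $Z_\lambda=0$. So the area tends to zero, and Lemma~\ref{star} applies.
\end{proof}

\section{Closed broken lines}\label{s4}

Let $\beta\in\Lambda$. Suppose that $Z_\beta=A>0$, and that $\Omega$ either lies in $\D'$ or is a Kummer period.

\begin{defn}
For a free point $v$ and a momentum $q\ne0$, let $G_q(\beta;v)$ be the total weight of the broken lines that leave $v$ carrying a class $\gamma$ with $\partial\gamma=q$ and return to $v$ carrying $\gamma+\beta$. This does not depend on the choice of $\gamma$. Put $G(\beta)=\sum_qG_q(\beta;v)$.
\end{defn}

Since $\im Z_\beta=0$, a broken line that comes back close to $v$ carrying $\gamma+\beta$ automatically passes through $v$.

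Each $G_q$ is finite, by Lemma~\ref{finite} or by the argument of Step 1 above. Moreover,
\begin{equation}\label{qbound}
G_q(\beta;v)\ne0\ \Longrightarrow\ \|q\|\le CA,
\end{equation}
with $C$ locally uniform in $(\Omega,v)$. Indeed, by (a), the momentum absorbed in a fixed convex chart around $v$ is $O(A)$. If $\|q\|$ is much larger than this, the line must leave the chart before returning, and this already costs area at least $\|q\|/C$.

\begin{prop}\label{inv}
The number $G(\beta)$ is independent of $v$ and $\Omega$. For primitive $\beta$ it depends only on $\beta^2$.
\end{prop}

\begin{proof}
First fix $\Omega\in\D'$, and let $v_0\in B'$ not be a joint. If $v_0$ lies on a wall, assume that it satisfies the condition of freeness for all $\gamma$ transversal to that wall. Only countably many points $v_0$ are excluded. So it suffices to show that $G(\beta)$ is the same at all free points near $v_0$.

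Suppose that no wall transversal to $q$ passes through $v_0$. Add to the diagram a ray from $v$ with Hamiltonian $\tau z^\gamma$, where $\tau^2=0$. After scattering, the terms linear in $\tau$ are the broken lines from $v$. Apply Step 2 of Proposition~\ref{family} to two sequences of free points tending to $v_0$. The added ray leaves a small disc around $v_0$ without interacting, so both limits have the same initial data, and they agree. The returning class $\gamma+\beta$ does not interact in this disc either. Hence $G_q(\beta;v)$ is constant near $v_0$.

It remains to treat the sum over all $q$ transversal to a wall through $v_0$. Consider closed broken lines of class $\beta$ with a marked crossing of this wall, with or without a bend, at a point $w$ near $v_0$. By the assumption on $v_0$, they form finitely many families of constant weight as $w$ varies. Each family sweeps out a neighborhood of $v_0$ exactly once near its marked crossing. So, on either side of the wall, the sum is the total weight of these families.

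Now fix a free point $v$ and vary $\Omega$ subject to $Z_\beta>0$. The relevant broken lines from $v$ are finite in number and avoid all joints and singular points. By (a) and (c), they deform with the same total weights, and no new ones appear. This applies at Kummer periods as well. The set $\D'\cap\{Z_\beta>0\}$ is connected, and it is dense in $\D\cap\{Z_\beta>0\}$. This proves the first assertion.

The second follows from Eichler's theorem: the isometries preserving $\D$ act transitively on the primitive vectors of a given square.
\end{proof}

For even $k$, write $G(k)$ for the value of $G$ on primitive classes of square $k$.

\begin{prop}\label{count}
We have $G(k)=0$ for $k\ll0$, and
\[
\limsup_{k\to\infty}\frac{\log G(k)}{2\pi\sqrt{2k}}=1 .
\]
\end{prop}

\begin{proof}
Fix an integer $n$, and take the Kummer surface whose lattice $L$ has basis
\[
\ell_1=(1,n\eta),\qquad \ell_2=(\eta,\kappa).
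\]
Here $\kappa$ is close to $1$, the number $\eta>0$ is very small in terms of $n$, and $1,\eta,\kappa$ are independent over $\Q$. The kernel of $y$ on $H\otimes L$ is generated by
\[
b_n=e_1\otimes\ell_1+n\,e_2\otimes\ell_2,\qquad b_n^2=n,
\]
where $e_1,e_2$ is the standard basis of $H$. Choose $g$ so that $b_n$ has positive central charge. We will show that the sum of $G(\beta)$ over all $\beta$ with $\bar\beta=b_n$ is the coefficient of $t^n$ in
\begin{equation}\label{series}
256\Bigl(\sum_{b,d\ge1}bd^2t^{2bd}\Bigr)\prod_{j\ge1}\Bigl(\frac{1+t^j}{1-t^j}\Bigr)^8 .
\end{equation}

Take $v$ near $(\frac12,\frac12)$. Given a contributing closed broken line, trace the absorbed walls backwards in any way, using Lemma~\ref{finite}. We get a balanced graph with one cycle and with leaves at cone points. If its edges have momenta $p_i$ and displacements $s_ip_i$, with $s_i>0$, then (\ref{tensor}) gives
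\begin{equation}\label{psd}
\sum_i s_i\,p_i\otimes p_i=b_n=\begin{pmatrix}1&n\eta\\ n\eta&n\kappa\end{pmatrix}.
\end{equation}
This is impossible for $n<0$, so assume $n\ge0$.

\emph{The shape of the graph.} Let $\phi,\psi$ be the basis dual to $\ell_1,\ell_2$. Each induces a map $B\to[0,1]$ sending the cone points to the endpoints. By balancing, the sum of $|\phi(p_i)|$ over the edges crossing a general level of $\phi$ is independent of the level. Integrating over the levels and using (\ref{psd}), we find that this sum is $\phi(e_1)$. The corresponding sum for $\psi$ is $n\psi(e_2)$. Writing momenta as $(h,k)$, we obtain
\[
\sum|\kappa h-\eta k|=\kappa\ \text{ at each level of }\phi,\qquad
\sum|k-n\eta h|=n\ \text{ at each level of }\psi .
\]
Hence every edge has $|h|\le1$ and $|k|\le n+1$. At most one edge with $|h|=1$ crosses each level of $\phi$. At least one does, since $\kappa/\eta$ is irrational.

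By balancing, these edges form a path from a cone point at level $0$ to a cone point at level $1$. Call it the \emph{strand}. All other edges are vertical. Every vertex other than a leaf has non-parallel edges, so it lies on the strand. As there is one cycle, exactly one vertical edge, the \emph{chord}, has both ends on the strand. The others are walls from (\ref{cubic}).

By (\ref{psd}), the vertical edges have bounded length, so $\phi$ varies by $O(\eta)$ along each of them. The cycle contains $v$, so the chord lies near the middle level. The other vertical edges lie near the two ends. Outside portions of length $O(\eta)$, the strand thus has a constant momentum $(1,k)$. The off-diagonal entry of (\ref{psd}) forces $k=0$. So the strand stays near a horizontal segment from a cone point $o$ to $o+\ell_1$, and $v$ lies on the chord.

\emph{The two halves of the strand.} The left half leaves $o$ with a primitive momentum $(1,\sum r_j)$, in one of eight classes. For $j\ge1$ it crosses the downward ray from $o+j\ell_2$ and absorbs momentum $(0,-r_j)$. It ends with momentum $e_1$, at height $r\eta$ above $o$, where $r=\sum jr_j$. Any tree for the same class could be substituted into the graph, so there are no other contributions to its exponent. By (\ref{cubic}), the total exponent for given $r$ is the coefficient of $t^r$ in
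\[
8\prod_{j\ge1}\frac{(1+t^j)^8}{(1-t^{2j})^4}=8\prod_{j\ge1}\Bigl(\frac{1+t^j}{1-t^j}\Bigr)^4 .
\]
By symmetry, the right half has momentum $-e_1$ and height $(n-r')\eta$ above $o$, with the same generating series in $r'$.

\emph{The cycle.} Suppose that the broken line leaves $v$ upwards with momentum $(0,d)$ and ends at $v+2b\ell_2$. It must absorb the left half, travel with momentum $(1,d)$, and then absorb the right half. Each bend contributes a factor $d$. Its horizontal displacement is $(n-r-r')\eta/d$, so it closes exactly when
\[
n=r+r'+2bd .
\]
There are $2b$ choices of the cone point $o$ along the way. Downward lines contribute equally. This proves (\ref{series}).

\emph{Asymptotics.} By the Hardy--Ramanujan asymptotics, the $n$-th coefficient of $\prod(1+t^j)/(1-t^j)$ has logarithm asymptotic to $\pi\sqrt n$. So that of (\ref{series}) has logarithm asymptotic to $\pi\sqrt{8n}=2\pi\sqrt{2n}$.

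Every lift $\beta$ of $b_n$ is primitive and has $\beta^2\le n$. A lift exists for $n=2$, by (\ref{series}). Adding $e_2\otimes2\ell_2$ raises both $n$ and $\beta^2$ by $2$. So there is a constant $n_0$ such that $G(k)$ is a term of the sum for $n=k+n_0$, for every even $k$. This gives the vanishing and the upper bound.

For given $n$, only $O(n^8)$ lifts have $G(\beta)\ne0$. One of them therefore has $\log G(\beta)\ge(1-o(1))2\pi\sqrt{2n}$, which gives the lower bound.
\end{proof}

\section{Nodal slides and the density of walls}\label{s5}

A \emph{track} is a piecewise straight path in $B'$, with a nonzero integral momentum directing each segment, such that the jump of momentum at each corner is primitive and transversal to the adjacent segments.

Suppose that for each corner we have a wall whose momentum is the jump, and which crosses a fixed neighborhood of the corner very close to it. Then any broken line that starts near the beginning of the track, with the right momentum, can \emph{follow} the track by absorbing each of these walls once. Evaluate $\im Z$ of the carried class at the two ends of the track. The difference is the sum of the values $\im Z_\nu$ at the corners, where $\nu$ runs over the chosen walls, so it is small. By (c), all this persists under small changes of $\Omega$.

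Call $y$ \emph{irrational} if it is not a real multiple of a class in $\Lambda$.

\begin{prop}\label{dense}
Let $\Omega=x+iy\in\D'$, with $y$ irrational. Then every nonempty affine chart $U\subset B'$ has the following properties.
\begin{enumerate}
\item[(1)] For each primitive $m$, some wall of momentum $m$ meets $U$.
\item[(2)] There are finitely many walls meeting $U$, with a common primitive momentum, whose differences generate a subgroup of finite index in $\Lambda$ that contains a primitive vector of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an open set \emph{good} if (1) and (2) hold for all charts in it.

\emph{Step 1: near a Kummer surface.} Choose a Kummer period $\Omega_0=x_0+iy_0$ with $y_0^2=y^2$ and with $y_0$ injective on $H\otimes L$. The walls (\ref{cubic}) then never run into a cone point, and those with any given primitive momentum are dense. Consider the differences of parallel walls of momentum $e_1$ or $e_2$ through a given open set. They include differences of the eight classes at each of the four cone points, and their projections span $H\otimes L$ over $\Q$. By Lemma~\ref{star}, they span $\Lambda_\Q$ and include a primitive vector.

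Fix $v\in B'$ and $m\in\{\pm e_1,\pm e_2\}$. Draw a small closed octagonal track with successive momenta $e_1,e_1+e_2,e_2,e_2-e_1,\dots$, passing through $v$ in direction $m$. Its jumps are $\pm e_1$ and $\pm e_2$. Choose finitely many walls very close to each corner, on both sides of it. Each selection of one wall per corner has a sum $\lambda\in\Lambda$. We can arrange that the numbers $y\cdot\lambda$ are very small and take both signs, and that the classes $\lambda$ generate a subgroup $\Lambda_0$ of finite index containing a primitive vector. Choose also a wall $\gamma_0$ of momentum $m$ very close to the side through $v$.

This finite configuration persists for all $\Omega'=x'+iy'$ near $\Omega_0$. Let $\Sigma$ be the semigroup generated by the classes $\lambda$. Each turn around the octagon shifts a broken line sideways by $y'\cdot\lambda$. The terms of any sum can be ordered so that the partial shifts stay between $0$ and the total shift, up to one step. So, by Lemma~\ref{feed}, there is $\rho>0$ such that $\gamma_0+\lambda$ is a wall passing by $v$ for every $\lambda\in\Sigma$ with $|y'\cdot\lambda|<\rho$.

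Suppose that $y'$ is irrational. Then $y'\cdot\Lambda_0$ is dense in $\R$. So is $y'\cdot\Sigma$, because it contains both signs. Hence walls of momentum $m$ are dense in a neighborhood of $v$ that does not depend on $\Omega'$.

They also satisfy (2). Let $J\subset(-\rho,\rho)$ be an interval. Any $\mu\in\Lambda_0$ with $|y'\cdot\mu|<|J|/3$ is a difference of two elements of $\Sigma$. By adding a third element to both, we can put both of their $y'$-values in $J$. Such classes $\mu$ generate $\Lambda_0$, because $y'\cdot\Lambda_0$ is dense.

If walls of momenta $m$ and $m'$ are dense, with $\langle m,m'\rangle=\pm1$, then their crossings give dense walls of momentum $m+m'$. Starting from $\pm e_1,\pm e_2$, we reach all primitive vectors. Thus any compact subset of $B'$ has a neighborhood which is good for all $\Omega'$ sufficiently near $\Omega_0$ with $y'$ irrational. In particular, the complement of the good set can be made to have arbitrarily small area.

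\emph{Step 2: Ratner's theorem.} The connected stabilizer of $y$ is $SO(1,18)^\circ$. It is generated by unipotents and is a maximal connected subgroup of $SO(2,18)^\circ$. By Ratner's theorem \cite{Ratner}, each of its orbits in the arithmetic quotient is either dense, or closed and of finite volume. In the second case Borel's density theorem would make the line $\R y$ rational. So the orbit of $y$ under the isometries preserving $\D$ is dense in its quadric (compare \cite[Theorem 9.8]{EV}).

Consequently there is a period $\Omega_1=x_1+iy$, with the \emph{same} $y$, which is equivalent to a period as close to $\Omega_0$ as we like. We choose it so that the complement of its good set has smaller area than $U$.

\emph{Step 3: sliding the nodes.} The periods with imaginary part $y$ form a hyperbolic space. Join $\Omega$ to $\Omega_1$ by a geodesic $\Omega_t$, $0\le t\le1$. This path is analytic and starts in $\D'$, so it leaves $\D'$ at only finitely many times. Since $y$ is constant, we can move the points of $B'$ with $t$ so that all functions $\im Z_\gamma$ stay constant. Where it is defined, this motion preserves the affine structure, and hence the area.

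Almost every point can be moved up to $t=1$. Indeed, a trajectory that stops must tend to a singular point. If this point is a node, then $\im Z_e=0$ along the trajectory, so it started on one of countably many lines. The trajectories that stop at one of the exceptional times also form a null set, because they enter neighborhoods of arbitrarily small area.

So a nonempty open subset of $U$ is carried into the good set of $\Omega_1$. On a wall of class $\gamma$ meeting its image, choose a point which is not a joint, and move it back to $t=0$. It never becomes a joint, and $Z_\gamma$ stays real. By (c), the exponent of $\gamma$ stays constant while $Z_\gamma>0$. By (a), $Z_\gamma$ cannot tend to zero. We obtain a wall of the same class meeting $U$, and this proves (1) and (2).
\end{proof}

Since walls continue forwards, we may apply (1) slightly upstream of a corner. Thus every track can be followed, with errors as small as we please.

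We shall also use the fact that any two pairs $(v,q)$ and $(v',q')$, each consisting of a point and a nonzero momentum, are joined by a track. The Farey graph is connected, and $(d,0)$ is one jump away from $(d,1)$. So any change of momentum can be made within an arbitrarily small distance. Segments of adjustable length in the directions $\pm e_1,\pm e_2$ then reach all nearby points exactly, and $B'$ is connected.

\section{The growth of disc counts and the instanton sum}\label{s6}

We now assume the hypotheses of Theorem~\ref{main}. They say that $\im(e^{i\theta}\Omega)$ is irrational for every $\theta$. So Proposition~\ref{dense} applies at every phase.

\begin{prop}\label{upper}
There is a constant $C$ such that, whenever $c(\gamma;u)\ge1$, there is $\xi\in\Lambda_\R$ with $\xi^2\ge0$, $\|\gamma-\xi\|\le C\|\partial\gamma\|$ and $\log c(\gamma;u)\le S(\xi)$.
\end{prop}

\begin{proof}
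By compactness of the circle, it is enough to treat the classes for which $\arg Z_\gamma(u)$ is close to a given phase, say $0$.

Take affine coordinates centered at $u$. Consider a small square with vertices $(\pm r,0)$ and $(0,\pm r)$, traversed counterclockwise with momenta $(\pm1,\pm1)$. For $m\in\{\pm e_1,\pm e_2\}$, the momentum jumps by $2m$ at the vertex $-rm$. Fix $\rho\ll r$. For each $m$, choose three walls of momentum $m$ which cross a neighborhood of the square, with values of $\im Z(u)$ very close to $-\rho$, $0$ and $\rho$. Call these twelve classes $\gamma_1,\dots,\gamma_{12}$. Choose further walls $\gamma_{13},\dots,\gamma_l$ passing very close to $u$, as in Proposition~\ref{dense}(2). Let $\Lambda_0$ be the group generated by their differences.

All these walls persist at nearby phases. Given $\gamma$, rotate $\Omega$ slightly so that $Z_\gamma(u)>0$, and put $\gamma_0=\gamma$. Its wall runs outwards from $u$ with exponent at least $c(\gamma;u)$.

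Let $\eta>0$ be small and independent of $\gamma$. Set $a_0=\eta/\|\partial\gamma\|$, and $a_i=\eta$ for $i>12$. The map
\[
(a_1,\dots,a_{12})\mapsto\Bigl(\sum a_i\partial\gamma_i,\ \sum a_i\im Z_{\gamma_i}(u)\Bigr)\in\R^3
\]
is onto, and it nearly vanishes at $(\frac23,\dots,\frac23)$. So we can choose $a_1,\dots,a_{12}$ close to $\frac23$ such that
\[
\xi'=\sum_{i=0}^la_i\gamma_i
\]
lies in $\Lambda_\R$ and has real central charge.

Start on a side of the square, away from these walls, and go around once with real momenta. Add $a_i\partial\gamma_i$ on crossing the wall $\gamma_i$. For $1\le i\le12$, do this near the vertex where the wall enters the square. For the other $i$, do it where the wall leaves. The path stays close to the square. It closes up, because both the momentum and the value of $\im Z(u)$ are restored.

Let $P$ be the momentum at a crossing and $m$ the primitive direction of the wall. For the twelve walls, $|\langle m,P\rangle|$ is close to $1$. For the others it is bounded below, because they are nearly radial. In all cases $a_i<|\langle m,P\rangle|$.

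For large $k$, choose integers $k_i=ka_i+o(k)$ such that $\beta_k=\sum k_i\gamma_i$ is a primitive vector of $\Lambda$. This is done as follows. We can achieve $\partial\beta_k=0$ with bounded errors, and we are then free to change $\beta_k$ by elements of $\Lambda_0$ of size $o(k)$. Choose $D$ with $D\Lambda\subset\Lambda_0$. Adding a bounded multiple of a primitive vector lying in $\Lambda_0$ makes $\beta_k$ nonzero modulo every prime dividing $D$. By M\"obius inversion, the primitive vectors in such a residue class modulo $D$ have positive density in the dilates of any ball. So one of them lies within $o(k)$.

Rotate $\Omega$ by $o(1)$ so that $Z_{\beta_k}>0$. Start at a nearby free point with $k$ times the initial momentum, and absorb $k_i$ copies of each $\gamma_i$. For large $k$ this is a closed broken line of class $\beta_k$, since $k_i$ is smaller than the power $n_i$ to which the wall function is raised. Writing $c=c(\gamma;u)$, we get
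\[
G(\beta_k)\ge\binom{c\,n_0}{k_0}\ge c^{k_0}.
\]
Now let $k\to\infty$ with $\gamma$ fixed. Proposition~\ref{count} gives $\xi'^2\ge0$ and $a_0\log c\le S(\xi')$. The class $\xi=\xi'/a_0$ has the required properties.
\end{proof}

\begin{prop}\label{lower}
There is a constant $C$ with the following property. Let $p\ne0$, and let $\beta\in\Lambda$ have $\beta^2>0$ and $G(\beta)>0$. Then there is $\gamma_*\in\Gamma_u$ with $\partial\gamma_*=p$ such that
\[
\liminf_{k\to\infty}\frac1k\log c(\gamma_*+k\beta;u)\ge\log\frac{G(\beta)}{C\|\beta\|^2}.
\]
\end{prop}

\begin{proof}
Since $\beta^2>0$, we have $Z_\beta\ne0$. Rotate $\Omega$ so that $Z_\beta>0$, and choose a free point $v$ near $u$. By (\ref{qbound}), there is a momentum $q$ with
\[
W:=G_q(\beta;v)\ge G(\beta)/(C\|\beta\|^2),
\]
where $C$ is independent of $\beta$. The finitely many loops counted by $W$ avoid all joints. So there is $\rho>0$ such that they deform, with the same total weight, whenever the phase is changed slightly and the initial class has $|\im Z(v)|<\rho$. Each deformed loop returns near $v$ and adds $\beta$ to the class.

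Choose a track from a point of some wall, with the momentum of that wall, to $(v,q)$. Choose a second track from $(v,q)$ to $(u,p)$. Then choose walls so close to the corners that all errors are less than a very small $\eta$. Follow the first track, then $k$ loops, then the second track. The final class is $\gamma_*+k\beta$, where $\gamma_*$ is independent of $k$ and satisfies $\partial\gamma_*=p$ and $\im Z_{\gamma_*}(u)=O(\eta)$.

A rotation of $\Omega$ by an angle $O(\eta/k)$ makes $Z_{\gamma_*+k\beta}(u)$ positive. After this rotation $\im Z_\beta=O(\eta/k)$, so the total sideways shift during the $k$ loops is $O(\eta)$. If $\eta$ was chosen small enough, all the concatenations are therefore broken lines for large $k$, and they pass exactly through $u$.

The absorbed classes have bounded area. After a fixed number $k_0$ of loops, the area of the carried class exceeds this bound. Apply the first part of Lemma~\ref{feed} up to that point, and the second part afterwards. This gives
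\[
c(\gamma_*+k\beta;u)\ge W^{k-k_0}/\dv(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{Nc}), $|N(\gamma;u)|\le c(\gamma/j;u)$ for some $j\ge1$. Apply Proposition~\ref{upper} to $\gamma/j$ and multiply the resulting class by $j$. This proves (i).

For (ii), take even integers $k\to\infty$ along which $\log G(k)\sim2\pi\sqrt{2k}$. We claim that there are primitive classes $\beta$ with $\beta^2=k$ and with $\beta/\sqrt k$ as close as we like to $\xi/\sqrt{\xi^2}$.

Split two hyperbolic planes off $\Lambda$, so that $\beta=(a,b,a',b',w)$ has square $2ab+2a'b'+w^2$. After a small perturbation, the target has nonzero first coordinate. We choose the coordinates of $\beta$ within $o(\sqrt k)$ of $\sqrt k$ times the target. First take $a$ with $|a|$ prime. Next take $w$ such that $r=(k-w^2)/2$ is not divisible by $a$. By Weil's bound for Kloosterman sums, the solutions of $a'b'\equiv r\pmod a$ are equidistributed, uniformly in $r$. So we can choose $a'$ and $b'$ as required. The equation $\beta^2=k$ then determines an integer $b$, which is also close to its target. Since $a\nmid a'$, the class is primitive. This proves the claim.

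Fix $0<\eta<\frac12$, and take such a $\beta$ with $k$ large. Proposition~\ref{lower} gives
\[
\log c(\gamma_*+j\beta;u)\ge(1-\eta)\,j\,S(\beta)\qquad\text{for all large }j .
\]
There are boundedly many other terms in (\ref{Nc}). By Proposition~\ref{upper}, each has absolute value at most $\exp(\frac12jS(\beta)+O(1))$. So $N(\gamma_*+j\beta;u)$ is positive for large $j$, and its logarithm obeys the same lower bound up to $O(1)$.

Take $j=\lfloor n\sqrt{\xi^2/\beta^2}\rfloor$. Let $\eta$ tend to $0$, and the direction of $\beta$ tend to that of $\xi$, sufficiently slowly with $n$. We obtain classes $\gamma_n$ with $\gamma_n/n\to\xi$ and $\liminf\frac1n\log N(\gamma_n;u)\ge S(\xi)$. The opposite inequality follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate}]
The classes $x$ and $y$ are orthogonal, have square $2V$, and span a maximal positive subspace of $\Lambda_\R$. Hence $\xi^2\le|Z_\xi|^2/(2V)$, that is,
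\[
S(\xi)\le\frac{2\pi}{\sqrt V}\,|Z_\xi| ,
\]
with equality on the plane spanned by $x$ and $y$. Part (i) of the theorem therefore gives
\begin{equation}\label{hagedorn}
|N(\gamma;u)|\le\exp\Bigl(\frac{2\pi}{\sqrt V}|Z_\gamma(u)|+C\|\partial\gamma\|\Bigr).
\end{equation}
By (a), only polynomially many classes of area at most $A$ contribute. This proves the upper bound. Part (ii), with $\xi=x$, gives the lower bound.
\end{proof}

Two comments on the result are in order.

\begin{nb}\label{cone}
Normalize a Ricci-flat K\"ahler form by $\omega^2=\frac12\Omega\wedge\bar\Omega$, so that $V$ is the Riemannian volume. Suppose that $[\omega]$ lies in the span of the section and the fiber, and that these have areas $\sigma$ and $\epsilon$. The section has square $-2$, so
\[
V=\epsilon^2+\epsilon\sigma .
\]
Thus $\epsilon^2<V$ says precisely that $\sigma>0$. The series (\ref{inst}) converges for \emph{every} K\"ahler class in this span, however far it is from the collapsed limit. It reaches its abscissa of convergence exactly when the section is contracted.
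\end{nb}

\begin{nb}
The convergence condition in \cite{KTZ} involves the sum over all boundary classes at once. Corollary~\ref{rate} shows that the sum of (\ref{inst}) over all $p\neq0$ diverges at every general fiber when $\epsilon^2>V$. By (\ref{hagedorn}) and (a), it converges for small $\epsilon$. We have not determined its exact abscissa, which may depend on $u$. Likewise, Theorem~\ref{main}(ii) attains the entropy along a sequence in each direction of the positive cone, and makes no assertion about every individual class. The nonlinear integral equation of \cite{GMN} is neither used nor solved here.
\end{nb}

\begin{thebibliography}{99}

\bibitem{Auroux}
D. Auroux, \textit{Mirror symmetry and T-duality in the complement of an anticanonical divisor}. J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem{BL}
J. Bryan and N. C. Leung, \textit{The enumerative geometry of K3 surfaces and modular forms}. J. Amer. Math. Soc. 13 (2000), 371--410.

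\bibitem{CPS}
M. Carl, M. Pumperla and B. Siebert, \textit{A tropical view on Landau--Ginzburg models}. Acta Math. Sin. (Engl. Ser.) 40 (2024).

\bibitem{Chan}
K. Chan, \textit{The Ooguri--Vafa metric, holomorphic discs and wall-crossing}. Math. Res. Lett. 17 (2010), 401--414 (arXiv:0909.3608).

\bibitem{EV}
M. Entov and M. Verbitsky, \textit{Unobstructed symplectic packing for tori and hyperk\"ahler manifolds} (arXiv:1412.7183).

\bibitem{FZ}
L. Fredrickson and M. Zimet, \textit{Hyper-K\"ahler manifolds from Riemann--Hilbert problems I: Ooguri--Vafa-like model geometries} (arXiv:2501.01675).

\bibitem{FXY}
J. Fu, Y. Xiao and S.-T. Yau, \textit{Explicit Ricci-flat metrics on Kummer K3 surfaces} (arXiv:2610.11077).

\bibitem{GMN}
D. Gaiotto, G. Moore and A. Neitzke, \textit{Four-dimensional wall-crossing via three-dimensional field theory}. Comm. Math. Phys. 299 (2010), 163--224.

\bibitem{GLMMN}
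D. Galakhov, P. Longhi, T. Mainiero, G. Moore and A. Neitzke, \textit{Wild wall crossing and BPS giants} (arXiv:1305.5454).

\bibitem{Gross}
M. Gross, \textit{Mirror symmetry for $\mathbb{P}^2$ and tropical geometry}. Adv. Math. 224 (2010), 169--245.

\bibitem{GHK}
M. Gross, P. Hacking and S. Keel, \textit{Mirror symmetry for log Calabi--Yau surfaces I}. Publ. Math. IH\'ES 122 (2015), 65--168.

\bibitem{GHKK}
M. Gross, P. Hacking, S. Keel and M. Kontsevich, \textit{Canonical bases for cluster algebras}. J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem{GHKS}
M. Gross, P. Hacking, S. Keel and B. Siebert, \textit{The mirror of the cubic surface}. Recent developments in algebraic geometry, Cambridge Univ. Press, 2022 (arXiv:1910.08427).

\bibitem{GPS}
M. Gross, R. Pandharipande and B. Siebert, \textit{The tropical vertex}. Duke Math. J. 153 (2010), 297--362.

\bibitem{KTZ}
S. Kachru, A. Tripathy and M. Zimet, \textit{K3 metrics from little string theory} (arXiv:1810.10540).

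\bibitem{KS04}
M. Kontsevich and Y. Soibelman, \textit{Affine structures and non-Archimedean analytic spaces}. The unity of mathematics, 321--385, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem{KS08}
M. Kontsevich and Y. Soibelman, \textit{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations} (arXiv:0811.2435).

\bibitem{KS20}
M. Kontsevich and Y. Soibelman, \textit{Analyticity and resurgence in wall-crossing formulas} (arXiv:2005.10651).

\bibitem{Lin14}
Y.-S. Lin, \textit{Open Gromov--Witten invariants on elliptic K3 surfaces and wall-crossing}. Comm. Math. Phys. 349 (2017), 109--164 (arXiv:1412.4455).

\bibitem{Lin17}
Y.-S. Lin, \textit{Correspondence theorem between holomorphic discs and tropical discs on K3 surfaces}. J. Differential Geom. 117 (2021), 41--92 (arXiv:1703.00411).

\bibitem{Ratner}
M. Ratner, \textit{Raghunathan's topological conjecture and distributions of unipotent flows}. Duke Math. J. 63 (1991), 235--280.

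\bibitem{Sym}
M. Symington, \textit{Four dimensions from two in symplectic topology}. Proc. Sympos. Pure Math. 71 (2003), 153--208.

\bibitem{YZ}
S.-T. Yau and E. Zaslow, \textit{BPS states, string duality, and nodal curves on K3}. Nuclear Phys. B 471 (1996), 503--512.

\end{thebibliography}

\end{document}
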